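\documentclass[11pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\nsg}{\trianglelefteq}

\begin{document}

\begin{frontmatter}

\title{A short proof of Keller's bound for abelian quotients of linear groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a nonabelian group $G$ of odd order acts faithfully and completely reducibly on a finite module $V$, with largest orbit size $M$, and let $p$ be the least prime dividing $|G|$. Keller showed that $|G:G'|\le M/p$, except in two explicit families of actions, where $p=3$ and $|G:G'|=3M/7$. We give a short proof which needs only the solvability of groups of odd order and textbook group theory. Its main step is to apply the induction hypothesis to the action of $G$ on one of its chief factors. The same argument gives Keller's sharper bounds for modules of odd order.
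\end{abstract}

\begin{keyword}
Linear groups \sep orbit sizes \sep abelian quotients \sep groups of odd order
\MSC[2020] 20D10
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

An abelian group has a regular orbit on each of its finite faithful completely reducible modules. Keller and Yang \cite{KY16,KY20} extended this to every finite group $G$ by showing that the largest orbit size $M$ on such a module satisfies
\[
|G:G'|\le M.
\]
For nonabelian groups of odd order, the sharp form of this inequality was recently found by Keller \cite{Ke26}. The purpose of this paper is to give a simpler proof of his theorem.

Two small groups play a special role. For $i\in\{1,2\}$ put $r=2^i$ and $U_i=\GF(r^3)$. Let $T_i$ be the subgroup of order $r^2+r+1$ of $U_i^\times$, acting by multiplication, and let $D_i=T_i\langle\sigma\rangle$, where $\sigma\colon x\mapsto x^r$. Thus $|D_1|=21$ and $|D_2|=63$. Following \cite{Ke26}, we call $(G,V)$ \emph{exceptional} if there are decompositions $G=D\times A$ and $V=U\oplus W$ such that $(D,U)$ is isomorphic as a linear group to some $(D_i,U_i)$, the group $D$ centralizes $W$, and $A$ is an abelian group which centralizes $U$ and is faithful on $W$.

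\begin{mainthm}[Keller]\label{thmA}
Suppose that the nonabelian group $G$ of odd order acts faithfully and completely reducibly on the finite module $V$, where mixed characteristic is allowed. Write $M$ for the largest orbit size and $p$ for the least prime dividing $|G|$. If $(G,V)$ is exceptional, then $p=3$ and $|G:G'|=\frac37M$. In all other cases
\[
|G:G'|\le\frac Mp.
\]
Whenever $|G'|=p$, we have $|G:G'|=M/p$.
\end{mainthm}

\begin{maincor}[Keller]\label{corB}
In this situation $|G:G'|\le\frac37M$. Equality characterizes the exceptional pairs, and all other pairs satisfy $|G:G'|\le M/3$.
\end{maincor}

Our method also gives the refinement for modules of odd order.

\begin{mainthm}[Keller]\label{thmC}
Assume in addition that $|V|$ is odd.
\begin{itemize}
\item[(a)] For nilpotent $G$ we have $M=|G|$.
\item[(b)] For non-nilpotent $G$ we have $|G:G'|\le\frac3{13}M$, and $|G:G'|<M/(2p)$ when $p\ge5$.
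\item[(c)] The bound $|G:G'|\le M/p$ holds, and it is attained exactly when $|G'|=p$.
\end{itemize}
\end{mainthm}

The proof of Theorem~\ref{thmA} in \cite{Ke26}, which is the only earlier one we know of, rests on several substantial results (see \cite[Section 2]{Ke26}). These are the inequalities $|G:G'|\le M$ and $|G:G'|\le|F(G):F(G)'|$ of Keller and Yang, a theorem of \c{C}\i{}narc\i{} and Keller on the case $|G:G'|=M$, Yang's regular orbit theorem, and Dixon's bound for permutation groups of odd order. It then analyses semilinear and imprimitive groups with an arbitrary abelian Fitting subgroup. For Theorem~\ref{thmC}, theorems of Espuelas and Gluck are added.

None of these results enters our proofs of Theorems~\ref{thmA} and~\ref{thmC}. In place of the Fitting subgroup we use a single self-centralizing chief factor $N/K$, and we apply induction both to $N$ acting on $V$ and to $G/N$ acting on $N/K$. Since $|N/K|$ is odd, the second action gains a factor larger than $2$ (Lemma~\ref{identity}). This outweighs the loss caused by exceptional pairs. It leaves only groups in which $G'$ is a minimal normal subgroup and $G/Z(G)$ is a Frobenius group, and for these two short estimates suffice (Section~\ref{sec:invariant}). Nilpotent groups are handled directly in Section~\ref{sec:nilpotent}.

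Several ingredients come from earlier work. Keller and Yang \cite{KY16} already applied induction to a section of the group, namely to $F(G)/\Phi(G)$, and they reduced the nilpotent case to class $2$. Our reduction to class $2$ adapts the argument behind Thompson's theorem \cite{Th69} that a $p$-group has class at most $2$ if all its proper subgroups have smaller abelianization. From \cite{Ke26} we keep the idea of studying $G$-invariant regular orbits of an abelian normal subgroup, the subgroups $B_i$ in Lemma~\ref{dich}, the use of point stabilizers to split off the exceptional factor, and the sign changes in Section~\ref{sec:oddV}. Lemmas~\ref{minus} and~\ref{exc} also appear there in essence. Everything we borrow in this way is proved below.

We finish with notation. Groups and modules are finite, and actions are on the right. A group is \emph{$p$-rough} if no prime below $p$ divides its order; here $p$ is always an odd prime. We write $V^\#=V\setminus\{0\}$, denote the largest orbit size of $G$ on $V$ by $M(G,V)$, and put
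\[
\rho(G,V)=\frac{M(G,V)}{|G:G'|}=\max_{v\in V}\frac{|G'|}{|C_G(v)|}.
\]
All modules are taken over prime fields, and completely reducible modules may have mixed characteristic. Restricting scalars loses nothing. Indeed, an irreducible module over a larger field is the sum of the scalar multiples of a minimal invariant subgroup, so it stays completely reducible, and the summands $U=[V,D]$ and $W=C_V(D)$ of an exceptional pair are invariant under the original scalars.

\section{Auxiliary results}\label{sec:aux}

Groups of odd order are solvable \cite{FT63}. Besides this, Clifford's theorem and the three subgroups lemma, we use two standard facts. The first follows from Schur's lemma, and the second is \cite[II.3.2]{Hu67}.
\begin{itemize}
\item[(F1)] If an abelian group $A$ acts faithfully on a homogeneous module $V\ne0$, then the subring of $\End(V)$ generated by $A$ is a field. In particular, $A$ is semiregular on $V^\#$.
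\item[(F2)] If $H$ is a maximal subgroup of a solvable group $G$ and $K$ is its core, then $G/K$ has a minimal normal subgroup which is its own centralizer and is complemented by $H/K$.
\end{itemize}

The next lemma is a special case of known regular orbit theorems \cite{Ha81,Ya11}, but it has a quick direct proof.

\begin{lemma}\label{class2}
Let $G$ be a group of odd order with $G'\le Z(G)$. Then $G$ has a regular orbit on every faithful completely reducible module $V$. Hence $\rho(G,V)=|G'|$.
\end{lemma}

\begin{proof}
Write $V=V_1\oplus\cdots\oplus V_s$ with $V_i$ irreducible. If $v_i\in V_i$ has stabilizer $C_G(V_i)$ for each $i$, then $v_1+\cdots+v_s$ has trivial stabilizer. So we may assume that $V$ is irreducible.

Choose $v\in V^\#$ with $H=C_G(v)$ of least order. The subgroup $A=HZ(G)$ contains $G'$ and is therefore normal. By (F1), $Z(G)$ generates a field $E\subseteq\End(V)$, and so $vE$ is an irreducible $A$-module with kernel $H$. Thus $v$ lies in a homogeneous component $W$ of $V_A$ with $C_A(W)=H$.

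Suppose that $H^g\ne H$ for some $g\in G$. Then $Wg\ne W$. The stabilizer of $v+vg$ permutes the two components $W$ and $Wg$, and it fixes both because its order is odd. It therefore equals $H\cap H^g<H$, against the choice of $v$. Hence $H\nsg G$. Now $C_V(H)$ is a nonzero submodule, and so $H=1$.
\end{proof}

\begin{lemma}\label{minus}
Let a group $X$ of odd order act by automorphisms on an abelian group $Q\ne0$ of odd order. For $u\in Q^\#$, the orbits of $u$ and $-u$ are distinct. Consequently $|Q|\ge2M(X,Q)+1$.
\end{lemma}

\begin{proof}
If $ux=-u$ and $x$ has odd order $m$, then $u=ux^m=-u$, so $u=0$. The inequality follows because the two orbits have the same size.
\end{proof}

\begin{lemma}\label{exc}
The group $D_i$ is generated by the stabilizers of the vectors in $U_i^\#$. Every exceptional pair $(G,V)$ satisfies $|G'|=7$ and $\rho(G,V)=7/3$.
\end{lemma}

\begin{proof}
Let $r=2^i$. The group $T_i$ consists of the $(r-1)$-th powers in $U_i^\times$, and $|T_i|=r^2+r+1=7(r-1)$. So $D_i'=[T_i,\sigma]=\{a^{r-1}\mid a\in T_i\}$ has order $7$. For $u\ne0$ we have $u^r\in uT_i$. Hence the orbit of $u$ is $uT_i$, and its stabilizer has order $3$. This stabilizer contains $x\mapsto u^{1-r}x^r$. As $u$ varies, these maps fill the coset $\sigma T_i$, which generates $D_i$.

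In an exceptional pair, $A$ has a regular orbit on $W$ by Lemma~\ref{class2}. So the least order of a stabilizer in $G$ is $3$, while $|G'|=7$.
\end{proof}

\section{Nilpotent groups}\label{sec:nilpotent}

\begin{proposition}\label{nilpotent}
If $G$ is nilpotent, nonabelian and $p$-rough, then $\rho(G,V)\ge p$ for every faithful completely reducible $G$-module $V$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. By Lemma~\ref{class2} we may assume that $R=[G',G]\ne1$. Choose a chief factor $R/L$ of $G$. It is central and of prime order, so the map
\[
G'\times G\to R/L,\qquad(a,g)\mapsto[a,g]L,
\]
is a homomorphism in each variable. Its left and right kernels are the normal subgroups
\[
S=\{a\in G'\mid[a,G]\le L\},\qquad N=\{g\in G\mid[G',g]\le L\}.
\]
The induced pairing of $G'/S$ with $G/N$ is nondegenerate, whence $|G':S|=|G:N|$. Also $R\le S$, and $N<G$ because $R\not\le L$. Since $[G,N,N]=[N,G,N]\le[G',N]\le L$, the three subgroups lemma gives $N'\le S$. From $|G:G'|=|N|/|S|$ and $M(G,V)\ge M(N,V)$ we now obtain
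\begin{equation}\label{eq:nil}
\rho(G,V)\ge\rho(N,V)\cdot|S:N'|.
\end{equation}
The module $V_N$ is completely reducible by Clifford's theorem. If $N$ is nonabelian, then $\rho(N,V)\ge p$ by induction. If $N$ is abelian, then by Lemma~\ref{class2} the right side of \eqref{eq:nil} equals $|S|$, and $|S|\ge|R|\ge p$.
\end{proof}

\section{Invariant regular orbits}\label{sec:invariant}

Throughout this section we assume the following.
\begin{itemize}
\item[(H)] The group $G$ is $p$-rough, and $V$ is a faithful irreducible $G$-module. There are normal subgroups $K<N<G$, with $K$ central and $N$ abelian, such that $G/N$ is semiregular on the nonidentity elements of $N/K$ and every regular orbit of $N$ on $V$ is $G$-invariant.
\end{itemize}
Put $n=|G:N|$ and $e=|N:K|$. Both numbers are odd and $n$ divides $e-1$, so $e\equiv1\pmod{2n}$.

\begin{lemma}\label{dich}
One of the following holds.
\begin{itemize}
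\item[(a)] There is a factorization $n=kt$ with $t>1$ and $e\ge(2k+1)^{t-1}\ge3^{t-1}k$.
\item[(b)] For some prime power $r$, we can identify $V$ with $E=\GF(r^n)$ so that $N\le E^\times$ and $G=N\langle\sigma\rangle$, where $\sigma\colon x\mapsto x^r$. Moreover, $|K|$ divides $r-1$, and $(r^n-1)/(r-1)$ divides $|N|=e|K|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W_1,\ldots,W_t$ be the homogeneous components of $V_N$. They are permuted transitively by $G$, so $n=kt$ with $k=|N_G(W_1):N|$.

\smallskip\noindent\emph{(1) If $t>1$, then (a) holds.} Let $B_i$ be the kernel of $N$ on $\bigoplus_{j\ne i}W_j$. If $B_i=1$, then $N$ has a regular orbit in this sum by Lemma~\ref{class2}. By (H), that orbit spans a nonzero proper $G$-submodule, which is impossible. So the $B_i$ are nontrivial. They are conjugate in $G$, and their product is direct.

A nontrivial central element of $G$ fixes no nonzero vector. As $B_1\times\cdots\times B_{t-1}$ centralizes $W_t$, it meets $K$ trivially and embeds in $N/K$. Thus $e\ge|B_1|^{t-1}$. Moreover, $N_G(W_1)/N$ acts on $B_1$, and by (H) it is semiregular on the nonidentity elements. So $|B_1|\ge2k+1$ by Lemma~\ref{minus}. The last inequality in (a) follows from $t\ge3$ and $(2k+1)^2\ge9k$.

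\smallskip\noindent\emph{(2) If $t=1$, then (b) holds.} By (F1), $N$ generates a field $E\subseteq\End(V)$, and all $N$-orbits on $V^\#$ are regular, hence $G$-invariant. Fix $v\in V^\#$. Then $G=N\rtimes C_G(v)$. The span $vE$ of the $N$-orbit of $v$ is a $G$-submodule, so $V=vE$. Identify $v\lambda$ with $\lambda\in E$.

For $h\in C_G(v)$ we have $(v\lambda)h=v(h^{-1}\lambda h)$. Hence $C_G(v)$ is a group of $n$ field automorphisms of $E$. If its fixed field has $r$ elements, then $|E|=r^n$ and $C_G(v)=\langle\sigma\rangle$. The central subgroup $K$ lies in the fixed field, so $|K|$ divides $r-1$. Finally, the invariance of the $N$-orbits gives $\lambda^r\in\lambda N$ for every $\lambda\in E^\times$. So $N$ contains the group of $(r-1)$-th powers, whose order is $(r^n-1)/(r-1)$.
\end{proof}

\begin{proposition}\label{small}
If $e<pn$, then $(G,V)$ is isomorphic to some $(D_i,U_i)$, with $N$ corresponding to $T_i$.
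\end{proposition}

\begin{proof}
In case (a) of Lemma~\ref{dich} we would have $t\ge p\ge3$ and $e\ge3^{t-1}k\ge t^2k\ge pn$. So case (b) holds, and
\[
n^2\ge pn>e\ge\frac{r^n-1}{(r-1)^2}.
\]
The last term is $2^n-1$ if $r=2$, and it exceeds $r^{n-2}\ge3^{n-2}$ if $r\ge3$. For $n\ge5$, both $2^n-1$ and $3^{n-2}$ exceed $n^2$. Hence $n=p=3$. From $1<e<9$ and $e\equiv1\pmod6$ we get $e=7$.

Now $r^2+r+1$ divides $|N|$, which divides $7(r-1)$. The inequality $r^2+r+1\le7(r-1)$ means $2\le r\le4$, and $r=3$ is excluded because $13\nmid14$. For $r\in\{2,4\}$ the two sides are equal, so $|N|=r^2+r+1$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thmA} and Corollary~\ref{corB}}\label{sec:proofA}

Let $G$ be a non-nilpotent $p$-rough group, and let $V$ be a faithful completely reducible $G$-module. Then $G$ has a maximal subgroup which is not normal. Applying (F2) to it, we obtain normal subgroups $K<N<G$ such that
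\[
Q=N/K\quad\text{is a faithful irreducible module for}\quad X=G/N.
\]
We fix this notation and put $e=|Q|$ and $n=|X|$. The following identity drives the induction.

\begin{lemma}\label{identity}
We have
\[
\rho(G,V)=\rho(N,V)\cdot\rho(X,Q)\cdot\frac{M(G,V)}{M(N,V)}\cdot|G'\cap K:N'|\cdot\frac{|Q|}{M(X,Q)}.
\]
In particular, $\rho(G,V)>2\,\rho(N,V)\,\rho(X,Q)$.
\end{lemma}

\begin{proof}
As $Q$ is abelian, $N'\le G'\cap K$. As $Q=[Q,X]$, we have $N\le G'K$, and therefore $|G'|=|X'|\cdot|Q|\cdot|G'\cap K|$. Substituting this and $|G|=|N|\cdot|X|$ into $\rho(G,V)=M(G,V)|G'|/|G|$ gives the identity. Its third and fourth factors are at least $1$, and the last exceeds $2$ by Lemma~\ref{minus}.
\end{proof}

\begin{proposition}\label{core}
Suppose that $N$ and $X$ are abelian and that $\rho(G,V)\le2p$.
\begin{itemize}
\item[(a)] We have $\rho(G,V)\ge e/n$. Moreover, $V$ has an irreducible summand $V_1$ with kernel $C\le K$ such that $G/C$, $N/C$, $K/C$ and $V_1$ satisfy \textup{(H)}.
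\item[(b)] If $e<pn$, then $(G,V)$ is exceptional.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By (F1), $X$ is semiregular on the nonidentity elements of $Q$. Lemmas~\ref{class2} and~\ref{identity} give
\[
2p\ge\rho(G,V)=\frac{M(G,V)}{|N|}\cdot|G'\cap K|\cdot\frac en,
\]
where $e/n>2$. So $\rho(G,V)\ge e/n$, and each of the first two factors is less than $p$. As $G$ is $p$-rough, it follows that $G'\cap K=1$. Likewise, if $C_N(v)=1$, then the $G$-orbit of $v$ has size $|N|\cdot|G:NC_G(v)|$, and it follows that $G=NC_G(v)$.

Since $[K,G]\le G'\cap K=1$ and $G/K$ has trivial centre, $K=Z(G)$. Also $N=G'\times K$, so $G'\cong Q$ is a minimal normal subgroup of $G$. Write $V=V_1\oplus\cdots\oplus V_s$ with $V_i$ irreducible and with $G'$ acting nontrivially on $V_1$. Put $C=C_G(V_1)$. Then $C\cap G'=1$, and so $C\le Z(G)=K$.

Let $W=V_2\oplus\cdots\oplus V_s$, and choose $w\in W$ with a nonzero component in each of these summands. By their irreducibility,
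\begin{equation}\label{eq:normal}
\text{a normal subgroup of $G$ which fixes $w$ centralizes $W$.}
\end{equation}
In particular, the central subgroup $C_C(w)$ centralizes $V$ and is trivial. Thus, if $u\in V_1$ and $C_N(u)=C$, then $C_N(u+w)=1$, and the first paragraph yields
\begin{equation}\label{eq:cover}
G=N\bigl(C_G(u)\cap C_G(w)\bigr).
\end{equation}
Hence every regular orbit of $N/C$ on $V_1$ is $G$-invariant, which proves (a).

(b) By Proposition~\ref{small}, $(G/C,V_1)$ is isomorphic to some $(D_i,U_i)$, and $C_N(u)=C$ for all $u\in V_1^\#$. Put $D=C_G(w)$. Intersecting \eqref{eq:cover} with $C_G(u)$ shows that $C_G(u)\le CD$ for all these $u$, so $G=CD$ by Lemma~\ref{exc}. As $C$ is central and $C\cap D=1$, we have $G=D\times C$. Now $D$ centralizes $W$ by \eqref{eq:normal}, while $C$ centralizes $V_1$ and is faithful on $W$. Thus $(G,V)$ is exceptional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
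If $G$ is $p$-rough and $(G,V)$ is exceptional, then $p=3$ because $3$ divides $|G|$, and $\rho(G,V)=7/3>p/2$ by Lemma~\ref{exc}. We show by induction on $|G|$ that if $G$ is nonabelian and $p$-rough and $\rho(G,V)<p$, then $(G,V)$ is exceptional.

By Proposition~\ref{nilpotent}, $G$ is not nilpotent, so the notation of this section applies. Both $N$ and $X$ are smaller than $G$, and $V_N$ is completely reducible. Hence each of $\rho(N,V)$ and $\rho(X,Q)$ equals $1$ if the group concerned is abelian, and exceeds $p/2$ otherwise. Their product is less than $p/2$ by Lemma~\ref{identity}, so $N$ and $X$ are abelian. By Proposition~\ref{core}, $e/n\le\rho(G,V)<p$ and $(G,V)$ is exceptional.

Finally, let $|G'|=p$. Then $(G,V)$ is not exceptional, since that would require $p=3$ and $|G'|=7$. Hence $p\le\rho(G,V)\le|G'|=p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
This follows from Theorem~\ref{thmA}, as $1/p\le1/3<3/7$.
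\end{proof}

\section{Modules of odd order}\label{sec:oddV}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(a) We show by induction that every nilpotent group $G$ of odd order has a regular orbit on such a module $V$. By Lemma~\ref{class2} and the first step of its proof, we may assume that $G$ is not cyclic and $V$ is irreducible. A noncyclic group of odd prime power order has a noncyclic abelian normal subgroup \cite[III.7.5]{Hu67}, and hence so does $G$. By (F1), the restriction of $V$ to this subgroup is not homogeneous. The stabilizer of a homogeneous component lies in a maximal subgroup $H$, which is normal of prime index $q$. So $V=W_1\oplus\cdots\oplus W_q$, where the $W_j$ are $H$-submodules permuted regularly by $G/H$.

By induction there is $v=v_1+\cdots+v_q$ with $v_j\in W_j$ and $C_H(v)=1$, and we may assume that $v_1\ne0$. The vector $v'=-v_1+v_2+\cdots+v_q$ also satisfies $C_H(v')=1$. If $C_G(v)$ and $C_G(v')$ are both nontrivial, then both map onto $G/H$, and we can choose $g\in C_G(v)$ and $h\in C_G(v')$ carrying $W_1$ to $W_2$. Then $v_1g=v_2=-v_1h$, contrary to Lemma~\ref{minus}. So $v$ or $v'$ lies in a regular orbit.

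(b) It suffices to assume that $\rho(G,V)\le2p$ and to deduce that $p=3$ and $\rho(G,V)\ge13/3$. We use the notation of Section~\ref{sec:proofA}. As $|V|$ and $|Q|$ are odd, none of $(G,V)$, $(N,V)$ and $(X,Q)$ is exceptional. So $N$ and $X$ are abelian by Theorem~\ref{thmA} and Lemma~\ref{identity}, and Proposition~\ref{core} gives
\[
p\le e/n\le\rho(G,V)\le2p.
\]
If $n=3$, then $p=3$, $e\ge9$ and $e\equiv1\pmod6$, so $e/n\ge13/3$.

Now let $n\ge5$, and apply Lemma~\ref{dich} to $(G/C,V_1)$. In case (b) of that lemma, $r$ and $|K/C|$ are odd, so $|K/C|\le(r-1)/2$. Then $e>2r^{n-2}>2n^2\ge2pn$, a contradiction. In case (a) with $t\ge5$, we get the contradiction $e\ge3^{t-1}k>2t^2k\ge2pn$. This leaves $t=3$. Then $p=3$, $k\ge3$ and $e/n\ge(2k+1)^2/(3k)>4(k+1)/3>13/3$.

(c) If $G$ is nilpotent, then $\rho(G,V)=|G'|\ge p$ by (a). Otherwise $|G'|\ge\rho(G,V)>p$ by (b).
\end{proof}

\section{Outlook}\label{sec:outlook}

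The argument also gives information about equality when $|V|$ is even. Keller \cite[Question 9.1]{Ke26} asks whether $|G:G'|=M/p$ forces $G$ to be nilpotent, and whether it forces $|G'|=p$ when $p\ge5$. Both answers are positive. For the second we quote a result which was not needed above: a nilpotent group which involves $C_q\wr C_q$ for no prime $q$ has a regular orbit on every faithful irreducible module \cite[Theorem 1.1]{Ya11}.

\begin{proposition}
Let $G$ be $p$-rough, and let $V$ be a faithful completely reducible $G$-module with $\rho(G,V)=p$. Then $G$ is nilpotent, and $|G'|=p$ if $p\ge5$.
\end{proposition}

\begin{proof}
Suppose that $G$ is not nilpotent. As in the proof of Theorem~\ref{thmA}, $N$ and $X$ are abelian and $e\le pn$. Since $e\equiv1\pmod n$, we even have $e<pn$. So $(G,V)$ is exceptional and $\rho(G,V)=7/3$, a contradiction.

Now let $p\ge5$ and use induction on $|G|$. If $[G',G]\ne1$, take $N$ and $S$ as in the proof of Proposition~\ref{nilpotent}. By \eqref{eq:nil}, either $N$ is abelian and $|S|=p$, or $\rho(N,V)=p$ and $S=N'$, in which case $|S|=p$ by induction. As $[G',G]\le S$, the class of $G$ is at most $3$ in every case. But $C_q\wr C_q$ has class $q$, and every prime divisor of $|G|$ is at least $5$. The quoted result therefore applies to each irreducible summand of $V$. So $G$ has a regular orbit, and $|G'|=\rho(G,V)=p$.
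\end{proof}

For $p=3$, the group $C_3\wr C_3$ attains equality on $\GF(4)^3$ with $|G'|=9$ \cite[Section 8]{Ke26}. We have not determined all nilpotent groups which attain it.

\end{document}
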